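\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath,amsfonts}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ganz}{\overline{X}}
\newcommand{\rand}{\partial X}
\newcommand{\is}{\mathrm{Is}}
\newcommand{\PSL}{\mathrm{PSL}_2(\RR)}
\newcommand{\ri}{\mathrm{ri}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\prf}{{\noindent\sl Proof.\ }}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\mainthm}[2]{\par\medskip\noindent{\bf Theorem #1}\quad{\sl #2}\par\medskip}

\newtheorem{df}{\sc Definition}[section]
\newtheorem{thr}[df]{\bf Theorem}
\newtheorem{lem}[df]{\sc Lemma}
\newtheorem{prp}[df]{\sc Proposition}
\newtheorem{cor}[df]{\sc Corollary}

\begin{document}

\title{The possible exponents of growth in products of rank one Hadamard spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
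\maketitle

\begin{abstract}
Let $\Gamma$ be a discrete group of isometries of a product of $r$ locally compact Hadamard spaces, each of whose projections contains two independent rank one elements. The exponential growth of its orbits in the various directions is recorded by a homogeneous function $\Psi_\Gamma$ on $\RR^r_{\ge0}$. By work of G.~Link, this function is upper semi-continuous, concave, and positive inside the limit cone.

We first show that $\Psi_\Gamma$ governs the orbit count in windows of bounded size, and that it equals the Hausdorff dimension of the radial limit set in every slope, with no cocompactness hypothesis. We then prove that Link's conditions characterize $\Psi_\Gamma$: every function satisfying them comes from an action of the free group of rank two. In a product of hyperbolic planes, all such functions with a full-dimensional cone occur below $\frac12\min_i v_i$, and the constant $\frac12$ is optimal.
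\end{abstract}

\section{Introduction}

Let $X=X_1\times\cdots\times X_r$ be a product of locally compact Hadamard spaces $(X_i,d_i)$, with the $\ell^2$-metric $d$ and a base point $o=(o_1,\dots,o_r)$. Let $\Gamma\subseteq\is(X_1)\times\cdots\times\is(X_r)$ be {\sl discrete}, that is, acting properly discontinuously on $X$. The {\sl distance vector} of $\gamma\in\Gamma$ is
$$H(\gamma)=(H_1(\gamma),\dots,H_r(\gamma)),\qquad H_i(\gamma):=d_i(o_i,\gamma_io_i).$$
The asymptotic cone of $H(\Gamma)\subset\RR^r_{\ge0}$ is the {\sl limit cone} $\ell_\Gamma$. A unit vector $\theta\in\RR^r_{\ge 0}$ is called a {\sl slope}, and the {\sl exponent of growth} of slope $\theta$ is
$$\delta_\theta(\Gamma):=\lim_{\eps\to0}\limsup_{n\to\infty}\frac1n\log\#\Big\{\gamma:\ n-1<\|H(\gamma)\|\le n,\ \Big\|\frac{H(\gamma)}{\|H(\gamma)\|}-\theta\Big\|<\eps\Big\}.$$
We put $\Psi_\Gamma(t\theta):=t\,\delta_\theta(\Gamma)$ for $t>0$, and $\Psi_\Gamma(0):=0$. To exclude the value $+\infty$ we assume that the critical exponent $\delta(\Gamma)$ is finite; the other case is degenerate (see the remark after Theorem~\ref{necessary}). We say that $\Gamma$ is of {\sl general type} if each projection $\Gamma_i\subseteq\is(X_i)$ contains two independent rank one elements.

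For Zariski dense discrete subgroups of semisimple Lie groups, J.-F.~Quint \cite{Q} proved that $\Psi_\Gamma$ is upper semi-continuous and concave. G.~Link \cite[Theorem~E]{L1} obtained these properties in our setting for $r=2$, provided that one pair of elements of $\Gamma$ projects to independent rank one elements in all factors at once. In \cite[Theorem~E]{L3} she treated arbitrary $r$ and added positivity on the relative interior $\ri\ell_\Gamma$ of the limit cone. Special classes of groups satisfy more: for Zariski dense relatively Anosov groups, Kim--Oh--Zimmer \cite{KOZ} and Reyes--Wang \cite{RW} recently proved strict concavity.

Our main result determines exactly which functions occur. Call $\Psi:\RR^r_{\ge0}\to\{-\infty\}\cup[0,\infty)$ {\sl admissible} if it is positively homogeneous with $\Psi(0)=0$, upper semi-continuous, concave, and positive at some point of $\RR^r_{>0}$.

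\mainthm{A}{A function $\Psi$ equals $\Psi_\Gamma$ for a discrete group $\Gamma$ of general type, acting on some product of $r$ locally compact Hadamard spaces, if and only if $\Psi$ is admissible. In this case one can take for $\Gamma$ the free group of rank two, acting properly discontinuously on each factor, and all factors can be taken two-dimensional.}

In particular, even for a group with two generators, $\Psi_\Gamma$ can fail to be strictly concave or differentiable, and for $r\ge3$ it can be discontinuous on $\ell_\Gamma$. The new part of Theorem~A is sufficiency. It is a counterpart for growth functions of Y.~Benoist's theorem \cite{Be} that limit cones can be prescribed. Necessity amounts to \cite{L3} combined with the existence of simultaneously contracting elements (\cite{WXY}, \cite{CW}). We give a direct proof of it, which also allows us to replace the upper limit by a limit and the cones by balls of a fixed radius.

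\mainthm{B}{If $\Gamma$ is of general type, there is $R_0>0$ such that for every $R\ge R_0$ and every slope $\theta\in\ri\ell_\Gamma$
$$\lim_{t\to\infty}\frac1t\log\#\{\gamma\in\Gamma:\|H(\gamma)-t\theta\|\le R\}=\delta_\theta(\Gamma).$$}

For Anosov groups, precise asymptotics in tubes are due to Chow and Oh \cite{CO}. Theorem~B has no such hypothesis.

We next turn to the set $\rand_\theta$ of points of slope $\theta$ in the geometric boundary. The ray from $o$ to $\xi\in\rand_\theta$ has the form $\sigma_\xi(t)=(\sigma_{\xi_i}(\theta_it))_i$, where $\sigma_{\xi_i}$ is the ray from $o_i$ to a point $\xi_i\in\rand_i$ if $\theta_i>0$; the other coordinates are constant. As in \cite{L2}, $\xi$ is a {\sl radial limit point} if there are $\gamma_n\in\Gamma$ with $\gamma_no\to\xi$ such that $\gamma_{n,i}o_i$ stays at bounded distance from $\sigma_{\xi_i}$ whenever $\theta_i>0$. We write $L^{rad}_\Gamma$ for the set of these points, and $L_\Gamma^{bd}\subseteq L_\Gamma^{rad}$ for the set of $\xi$ with $\sup_t d(\sigma_\xi(t),\Gamma o)<\infty$. Hausdorff dimension is taken in the sense of G.~Knieper \cite{Kn}, recalled in Section~\ref{secdim}.

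\mainthm{C}{If $\Gamma$ is of general type, then $\dim(L_\Gamma^{rad}\cap\rand_\theta)=\delta_\theta(\Gamma)$ for every slope $\theta\in\ell_\Gamma$. For $\theta\in\ri\ell_\Gamma$ we also have $\dim(L_\Gamma^{bd}\cap\rand_\theta)=\delta_\theta(\Gamma)$.}

For $r=2$, Link \cite[Theorems F and G]{L2} proved the upper bound, and equality for radially cocompact groups and regular slopes of positive growth. She left open the case of Kac-Moody groups, which Theorem~C covers. The second assertion answers a question of Kim, Minsky and Oh \cite{KMO} on directional limit sets in more than three factors (Corollary~\ref{kmo}).

In Theorem~A the spaces depend on $\Psi$. For the hyperbolic plane $\HH^2$ of curvature $-1$, the same freedom persists up to a sharp threshold.

\mainthm{D}{Let $r\ge2$ and $\chi>0$. The following statement holds if and only if $\chi\le\frac12$: every admissible function with $\Psi(v)\le\chi\min_iv_i$, for which $\{\Psi\ge0\}$ has non-empty interior, equals $\Psi_\Gamma$ for a discrete subgroup $\Gamma$ of $\PSL^r$.}

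The groups constructed for Theorem~D are Zariski dense, and their projections are faithful and discrete. So the irregularities mentioned above also occur in Quint's setting. These groups are infinitely generated, and we do not classify the functions which occur in $\PSL^r$ above the threshold.

Section~\ref{secprel} collects the facts on rank one isometries that we need. In Section~\ref{secsemi} we construct a large semigroup on which $H$ is almost additive. Section~\ref{secgrowth} gives the necessity in Theorem~A, together with Theorem~B, and Section~\ref{secdim} contains the proof of Theorem~C. We complete Theorem~A in Section~\ref{secreal} and prove Theorem~D in Section~\ref{sechyp}.

\section{Preliminaries}\label{secprel}

Let $Y$ be a locally compact Hadamard space and $\overline Y=Y\cup\partial Y$ its compactification; see \cite{Ba} and \cite{BH}. We write $[x,y]$ for the geodesic segment from $x$ to $y$. A geodesic line has {\sl rank one} if it bounds no flat half-plane. An isometry $h$ has {\sl rank one} if it translates such a line, whose endpoints are then denoted $h^-$ and $h^+$. Two rank one isometries are {\sl independent} if these pairs of points are disjoint.

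\begin{lem}\label{ball} {\rm(\cite{Ba}, Lemmas III.3.1--III.3.3)} Let $\sigma$ be a rank one geodesic, $h$ a rank one isometry, and $y\in Y$.
\begin{enumerate}
\item[(a)] There are $c>0$ and neighborhoods $U^\pm\subset\overline Y$ of $\sigma(\pm\infty)$ such that any $\xi\in U^-$ and $\eta\in U^+$ are joined by a geodesic. Every such geodesic passes within $c$ of $y$, and has rank one if $\xi,\eta\in\partial Y$.
\item[(b)] If $\gamma_n\in\is(Y)$ and $\gamma_n^{\pm1}y\to\sigma(\pm\infty)$, then $\gamma_n$ has rank one for large $n$.
\item[(c)] Every point of $\partial Y\setminus\{h^+\}$ is joined to $h^+$ by a rank one geodesic.
\item[(d)] If $U^\pm\subset\overline Y$ are neighborhoods of $h^\pm$, then $h^{\pm n}(\overline Y\setminus U^\mp)\subset U^\pm$ for large $n$.
\end{enumerate}
\end{lem}

The distance between two rays with a common origin is a convex, hence non-decreasing, function of time. Convexity also gives, for $x_n,z_n\in Y$,
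\begin{equation}\label{follow}
x_n\to\xi\in\partial Y,\quad \sup_n d(x_n,[y,z_n])<\infty\quad\Longrightarrow\quad z_n\to\xi .
\end{equation}

We return to the product $X$, and write $\gamma x$ for $\gamma_ix$ when $x\in\ganz_i$. Let $B(x,\rho)$ denote a closed ball in $\RR^r$, and put $N(x,\rho):=\#\{\gamma\in\Gamma:H(\gamma)\in B(x,\rho)\}$. For every discrete $\Gamma$ and $v\ne0$ we have
\begin{equation}\label{formula}
\Psi_\Gamma(v)=\lim_{\eps\to0}\limsup_{t\to\infty}\frac1t\log N(tv,\eps t).
\end{equation}
Indeed, the region counted in the definition of $\delta_\theta(\Gamma)$ lies in $B(n\theta,\eps n+1)$. Conversely, $B(t\theta,\eps t)$ is covered by $O(t)$ such regions, with $3\eps$ in place of $\eps$ and $|n-t|\le\eps t+1$.

By (\ref{formula}), $\Psi_\Gamma$ is non-negative on $\ell_\Gamma$ and equal to $-\infty$ elsewhere. It is upper semi-continuous, because $N(tw,\eps t)\le N(tv,2\eps t)$ for $\|w-v\|\le\eps$, and because $\Psi_\Gamma(v)\le\delta(\Gamma)\|v\|$ near $0$. Compactness of the set of slopes gives $\delta(\Gamma)=\max_\theta\delta_\theta(\Gamma)$ for infinite $\Gamma$. Finally, the {\sl translation vector} $L(\gamma):=\lim_nH(\gamma^n)/n$ belongs to $\ell_\Gamma$.

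If $\Psi$ is admissible, then $\cC:=\{\Psi\ge0\}$ is a closed convex cone on which $\Psi$ is superadditive. A non-negative concave function on $\cC$ which is positive somewhere is positive on $\ri\cC$. Hence $\ri\cC\subseteq\RR^r_{>0}$, and $\Psi$ is positive and continuous on $\ri\cC$.

\section{A semigroup with almost additive distance vectors}\label{secsemi}

In Sections \ref{secsemi}--\ref{secdim}, $\Gamma$ is discrete and of general type. By Lemma~\ref{ball}~(d), every $\Gamma$-orbit in $\ganz_i$ is infinite. A group is never a finite union of cosets of subgroups of infinite index \cite{N}. This gives the following statement.

\begin{lem}\label{neumann}
For finitely many pairs $x_k,y_k\in\ganz_{i_k}$ there is $\gamma\in\Gamma$ with $\gamma x_k\ne y_k$ for all $k$.
\end{lem}

The next lemma is a case of a theorem of Cui and Wan \cite{CW}. Local compactness permits a short proof.

\begin{lem}\label{regax}
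Some $h\in\Gamma$ has rank one in every factor.
\end{lem}
\prf Let $M$ be a minimal non-empty closed invariant subset of the closure of $\Gamma o$ in $\prod_i\ganz_i$, and let $p_i$ be the projection to $\ganz_i$. By Lemma~\ref{ball}~(d), $p_i(M)$ contains the infinite invariant set $F_i$ of attractive fixed points of rank one elements of $\Gamma_i$. Minimality then gives $M\subseteq\prod_i\rand_i$. Choose $\gamma_n$ with $\gamma_no\to\xi\in M$ and $\gamma_n^{-1}o\to\zeta\in\prod_i\rand_i$, coordinatewise.

Let $O_i$ be the set of $\eta\in M$ for which $\eta_i$ is joined to $\zeta_i$ by a rank one geodesic. It is open by Lemma~\ref{ball}~(a). If $W\subseteq M$ is open and non-empty, finitely many of its translates cover $M$, so $p_i(W)\cap F_i$ is infinite. By Lemma~\ref{ball}~(c), $W$ meets $O_i$. Thus each $O_i$ is dense, and $\alpha\xi\in\bigcap_iO_i$ for some $\alpha\in\Gamma$. Now apply Lemma~\ref{ball}~(b) to $\alpha\gamma_n$. \qed

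We now refine the generic products of \cite{Q} and \cite{L1} so that they can be iterated.

\begin{prp}\label{semi}
There are a semigroup $\Sigma\subseteq\Gamma$ containing the identity, a finite set $\Lambda\subset\Gamma$ and $c>0$ such that
\begin{enumerate}
\item[(a)] $d_i(\varphi o_i,[o_i,\varphi\psi o_i])\le c$ for all $\varphi,\psi\in\Sigma$ and all $i$;
\item[(b)] $\Lambda\gamma\Lambda$ meets $\Sigma$ for every $\gamma\in\Gamma$.
\end{enumerate}
\end{prp}
\prf Take $h$ from Lemma~\ref{regax}. Let $c$ and the neighborhoods $U_i^\pm$ of $h_i^\pm$ be given by Lemma~\ref{ball}~(a) with $y=o_i$. By (\ref{follow}) there are open neighborhoods $W_i^\pm\subseteq U_i^\pm$ of $h_i^\pm$ such that $z\in U_i^\pm$ whenever $[o_i,z]$ passes within $c$ of a point of $W_i^\pm$. Let $\Sigma$ consist of the identity and all products of elements of
$$S:=\{s\in\Gamma:\ so_i\in W_i^+\text{ and }s^{-1}o_i\in W_i^-\text{ for all }i\}.$$
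Suppose $s\in S$ and $\psi o_i\in U_i^+$. Then $[s^{-1}o_i,\psi o_i]$ passes within $c$ of $o_i$. So $[o_i,s\psi o_i]$ passes within $c$ of $so_i$, and $s\psi o_i\in U_i^+$. By induction and symmetry, every non-empty product $\psi$ of elements of $S$ satisfies $\psi^{\pm1}o_i\in U_i^\pm$. For two such products, $[\varphi^{-1}o_i,\psi o_i]$ therefore passes within $c$ of $o_i$. This proves (a), which is trivial if $\varphi$ or $\psi$ is the identity.

As $\Gamma$ is countable, (b) follows if for every sequence $(\gamma_n)$ there are $\alpha,\beta\in\Gamma$ with $\alpha\gamma_n\beta\in S$ for infinitely many $n$. After extraction, for each $i$ either $\gamma_n^{\pm1}o_i\to\zeta_i^\pm\in\rand_i$, or $\gamma_{n,i}$ converges to some $u_i\in\is(X_i)$. By Lemma~\ref{neumann} we may multiply $\gamma_n$ by fixed elements, first on the right and then on the left, so that $\zeta_i^\pm\ne h_i^\mp$ in the first case and $u_ih_i^+\ne h_i^-$ in the second. For fixed $k$, the points $(h^k\gamma_nh^k)^{\pm1}o_i$ converge to
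$$h^{\pm k}\zeta_i^\pm\qquad\text{or}\qquad h^{\pm k}u_i^{\pm1}h^{\pm k}o_i,$$
respectively. By Lemma~\ref{ball}~(d), these limits lie in $W_i^\pm$ once $k$ is large. Then $h^k\gamma_nh^k\in S$ for large $n$. \qed

Choose $\gamma^*\in\Lambda\gamma\Lambda\cap\Sigma$ for each $\gamma$. The fibers of $\gamma\mapsto\gamma^*$ have at most $(\#\Lambda)^2$ elements. By (a),
\begin{equation}\label{addi}
0\le H_i(\varphi)+H_i(\psi)-H_i(\varphi\psi)\le2c\qquad(\varphi,\psi\in\Sigma).
\end{equation}
Hence there is $\kappa>0$ such that for all $\gamma\in\Gamma$ and $\varphi,\varphi_j\in\Sigma$
\begin{equation}\label{add}
\begin{gathered}
\|H(\gamma^*)-H(\gamma)\|\le\kappa,\qquad\|H(\varphi)-L(\varphi)\|\le\kappa,\\
\big\|H(\varphi_1\cdots\varphi_n)-\textstyle\sum_jH(\varphi_j)\big\|\le(n-1)\kappa .
\end{gathered}
\end{equation}
In particular, $L(\Sigma)$ and $\ell_\Gamma$ span the same linear subspace $V$ of $\RR^r$.

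\begin{df}
A {\sl packet} is a non-empty finite set $A\subset\Sigma$ such that $H(A)$ has diameter at most $1$, and $\max_id_i(\varphi o_i,\varphi'o_i)>4c+1$ for distinct $\varphi,\varphi'\in A$.
\end{df}

\begin{lem}\label{packet}
{\rm(a)} If $A$ is a packet, multiplication $A\times\Sigma\to\Sigma$ is injective.

\noindent{\rm(b)} There is $C>0$ such that whenever $N(x,\rho)>0$, some packet $A$ satisfies $H(A)\subset B(x,\rho+\kappa)$ and $\#A\ge N(x,\rho)/(C(1+\rho)^r)$.
\end{lem}
\prf (a) Suppose $\varphi\psi=\varphi'\psi'$. Then $\varphi o_i$ and $\varphi'o_i$ lie within $c$ of two points on the same segment issuing from $o_i$. These two points are at most $2c+1$ apart. Hence $d_i(\varphi o_i,\varphi'o_i)\le4c+1$ for all $i$, and $\varphi=\varphi'$.

(b) Apply $\gamma\mapsto\gamma^*$, cover $B(x,\rho+\kappa)$ by $O((1+\rho)^r)$ sets of diameter $1$, and keep the most populated one. Then take a maximal separated subset. By discreteness, this last step loses only a constant factor. \qed

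\section{The exponent of growth for a given slope}\label{secgrowth}

Free semigroups of nearly maximal growth go back to Bishop and Jones \cite{BJ}; see also \cite{Y} and \cite{Sk}. We need them in a prescribed direction.

\begin{lem}\label{allt}
Let $v\in\ell_\Gamma\setminus\{0\}$, $a<\Psi_\Gamma(v)$ and $\eps>0$. For every sufficiently large $t$ there is a packet $A$ with $H(A)\subset B(tv,\eps t)$ and $\#A\ge e^{at}$.
\end{lem}
\prf Fix $a<a'<\Psi_\Gamma(v)$. By (\ref{formula}) and Lemma~\ref{packet}~(b), there are $T\ge4\kappa/\eps$ and a packet $A_0$ with $H(A_0)\subset B(Tv,\eps T/4)$ and $\#A_0\ge e^{a'T}$. The products of $n=\lfloor t/T\rfloor$ elements of $A_0$ are distinct by Lemma~\ref{packet}~(a). So (\ref{add}) gives $N(tv,\eps t/2+T\|v\|)\ge e^{a'nT}$. Apply Lemma~\ref{packet}~(b) once more. \qed

\begin{thr}\label{necessary}
The function $\Psi_\Gamma$ is admissible.
\end{thr}
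\prf Let $v,v'\in\ell_\Gamma\setminus\{0\}$, $a<\Psi_\Gamma(v)$ and $a'<\Psi_\Gamma(v')$. Multiplying two packets from Lemma~\ref{allt}, we get $N(t(v+v'),2\eps t+\kappa)\ge e^{(a+a')t}$ for large $t$. Thus $\Psi_\Gamma$ is superadditive, hence concave.

By ping-pong, $\Gamma_1$ contains a free group of rank two, and therefore so does $\Gamma$. Hence $\delta(\Gamma)>0$, and $\Psi_\Gamma(\theta)>0$ for some slope $\theta$. With $h$ from Lemma~\ref{regax}, $\Psi_\Gamma$ is positive at $\theta+L(h)\in\RR^r_{>0}$. The other properties were noted in Section~\ref{secprel}. \qed

\noindent{\sc Remark.} Superadditivity, and semi-continuity away from $0$, did not use $\delta(\Gamma)<\infty$. If $\delta(\Gamma)=\infty$, then $\Psi_\Gamma(\theta)=\infty$ for some $\theta$. Letting $\eps\to0$ in $v+\eps\theta$ shows that $\Psi_\Gamma=\infty$ on all of $\ell_\Gamma\setminus\{0\}$.
\medskip

Together with (\ref{formula}), the next result proves Theorem~B. The idea is to correct the error of a whole packet by a single further factor.

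\begin{thr}\label{window}
There is $R_0>0$ with the following property. For $v\in\ri\ell_\Gamma$ and $a<\Psi_\Gamma(v)$ there is $\eps>0$ such that, for all large $t$ and all $x\in V\cap B(tv,\eps t)$,
$$\#\{\varphi\in\Sigma:\|H(\varphi)-x\|\le R_0\}\ge e^{at}.$$
\end{thr}
\prf Choose $g_1,\dots,g_k\in\Sigma$ whose translation vectors form a basis of $V$. Let $\cC_0$ be the convex cone these vectors generate, and let $u$ be their sum. For $w=\sum s_jL(g_j)\in\cC_0$ put $g_w:=g_1^{\lfloor s_1\rfloor}\cdots g_k^{\lfloor s_k\rfloor}$. By (\ref{add}),
$$\|H(g_w)-w\|\le R_1:=2k\kappa+\textstyle\sum_j\|L(g_j)\|.$$
Set $R_0:=R_1+2\kappa+1$.

By continuity there is $\eta>0$ such that $v':=v-\eta u\in\ri\ell_\Gamma$ and $\Psi_\Gamma(v')>a$. Choose $\eps$ with $V\cap B(\eta u,3\eps)\subset\cC_0$. For large $t$, Lemma~\ref{allt} gives a packet $A$ with $H(A)\subset B(tv',\eps t)$ and $\#A\ge e^{at}$. Fix $\varphi_0\in A$ and put $w:=x-L(\varphi_0)\in V$. Then $\|w-t\eta u\|\le2\eps t+\kappa\le3\eps t$, so $w\in\cC_0$. For every $\varphi\in A$ we obtain
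$$\|H(\varphi g_w)-x\|\le\kappa+\|H(\varphi)-L(\varphi_0)\|+R_1\le R_0 .$$
So the set $Ag_w$ provides the required elements. \qed

\section{Hausdorff dimension of the radial limit set}\label{secdim}

Fix $b>0$. For $\xi\in\rand$ and $t>0$, call $\{\eta\in\rand:d(\sigma_\xi(t),\sigma_\eta(t))<b\}$ a {\sl ball of radius} $e^{-t}$. Hausdorff measures and dimension are defined by countable covers with such balls. Our results hold for every $b$.

Fix a slope $\theta\in\ell_\Gamma$, and put $I:=\{i:\theta_i>0\}$ and $D:=2b+6c+1$. A packet is {\sl $\theta$-separated} if any two distinct elements $\varphi,\varphi'$ satisfy $d_i(\varphi o_i,\varphi'o_i)>D$ for some $i\in I$.

\begin{lem}\label{tree}
Let $0=t_0<t_1<\cdots$ with $t_n\to\infty$ and $t_{n+1}/t_n\to1$. Consider a tree of words, rooted at the identity, in which a word $w$ of level $n$ has the children $w\varphi$, $\varphi\in A(w)$. Assume that $A(w)$ is a $\theta$-separated packet with at least $e^{a(t_{n+1}-t_n)}$ elements, and that $H(w)=t_n\theta+o(t_n)$ uniformly in $w$. Then along each branch $(w_n)$, the points $w_no$ converge to some $\xi\in L_\Gamma^{rad}\cap\rand_\theta$ with
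\begin{equation}\label{track}
d_i\big(w_no_i,\sigma_{\xi_i}(H_i(w_n))\big)\le2c\qquad(i\in I,\ n\ge0).
\end{equation}
The set of these endpoints has dimension at least $a$.
\end{lem}
\prf Let $i\in I$, and let $\xi_i\in\rand_i$ be an accumulation point of $(w_mo_i)$. For $m\ge n$, the segment $[o_i,w_mo_i]$ passes within $c$ of $w_no_i$. Hence so does $\sigma_{\xi_i}$. This gives (\ref{track}) and $w_no_i\to\xi_i$. Since $H(w_n)/t_n\to\theta$, the first assertion follows.

Suppose that two branches, with endpoints $\xi$ and $\xi'$, first differ at level $m$. Then $d_i(w_mo_i,w'_mo_i)>D$ for some $i\in I$, while $|H_i(w_m)-H_i(w_m')|\le2c+1$ by (\ref{addi}). By (\ref{track}), the rays $\sigma_{\xi_i}$ and $\sigma_{\xi'_i}$ are more than $2b$ apart from time $H_i(w_m)$ on.

We may assume $a>0$. Put a probability measure on the branches by choosing children uniformly. Fix $\eta>0$, and for large $t$ let $n$ be maximal with $(1+\eta)t_n\le t$. All words $w$ of level at most $n$ satisfy $H_i(w)\le\theta_it$ for $i\in I$. So the branches ending in a given ball of radius $e^{-t}$ agree up to level $n$. They lie in a set of measure at most $e^{-at_n}\le e^{-at/(1+2\eta)}$. For every cover of the endpoints by small balls, the radii raised to the power $a/(1+2\eta)$ therefore sum to at least $1$. Let $\eta\to0$. \qed

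\begin{thr}\label{dimension}
We have $\dim(L_\Gamma^{rad}\cap\rand_\theta)=\delta_\theta(\Gamma)$. If $\theta\in\ri\ell_\Gamma$, the same holds for $L_\Gamma^{bd}$.
\end{thr}
\prf We begin with the upper bound (compare \cite{L2}). Let $s>\delta_\theta(\Gamma)$ and choose $\eta>0$ with $(1-\eta)s>\delta_\theta(\Gamma)$. Put $t_\gamma:=(1-\eta)\|H(\gamma)\|$. Let $\Gamma'$ be the set of $\gamma$ for which $H(\gamma)$ lies in a narrow open cone around $\theta$. If the cone is narrow enough, then $\sum_{\Gamma'}e^{-st_\gamma}<\infty$, and $H_i(\gamma)-\theta_it_\gamma\to\infty$ on $\Gamma'$ for $i\in I$.

Fix an integer $\rho$. Let $S_\gamma$ be the set of $\xi\in\rand_\theta$ such that $\sigma_{\xi_i}$ meets the $\rho$-ball around $\gamma o_i$ for all $i\in I$. Cover the $\rho$-ball around $o_i$ by finitely many sets of diameter less than $b/(2r)$, and translate them by $\gamma$. Two rays from $o_i$ meeting the same translate are less than $b/r$ apart up to time $H_i(\gamma)-\rho$. So, for all but finitely many $\gamma\in\Gamma'$, a bounded number of balls of radius $e^{-t_\gamma}$ cover $S_\gamma$. The set of points lying in infinitely many $S_\gamma$, $\gamma\in\Gamma'$, thus has $s$-dimensional measure zero. The union of these sets over $\rho$ contains $L_\Gamma^{rad}\cap\rand_\theta$.

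For the lower bound let $a<a'<\delta_\theta(\Gamma)$. For large $m$, Lemma~\ref{allt} gives a packet $A$ with $H(A)\subset B(m\theta,\eps m)$ and $\#A\ge e^{a'm}$. If $\varphi,\varphi'\in A$ satisfy $d_i(\varphi o_i,\varphi'o_i)\le D$ for all $i\in I$, then $\|H(\varphi^{-1}\varphi')\|\le D\sqrt r+2\eps m$. For given $\varphi$, this allows $O(e^{2\eps m(\delta(\Gamma)+1)})$ elements $\varphi'$. If $\eps$ is small and $m$ is large, a maximal $\theta$-separated subset of $A$ therefore has at least $e^{am}$ elements. Letting $\eps$ tend to zero slowly, we get $\theta$-separated packets $A_m$, $m\ge m_0$, with $\#A_m\ge e^{am}$ and $H(A_m)\subset B(m\theta,o(m))$. By (\ref{add}), Lemma~\ref{tree} applies with $t_{n+1}-t_n=m_0+n$ and $A(w)=A_{m_0+n}$ at level $n$.

Finally let $\theta\in\ri\ell_\Gamma$, so that $I=\{1,\dots,r\}$. For a large fixed $T$ we build a tree with $t_n=nT$ and
\begin{equation}\label{steer}
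\|H(w)-nT\theta\|\le R_0+2\kappa\qquad\text{at level }n.
\end{equation}
Given such a word $w$, the vector $x:=(n+1)T\theta-L(w)$ lies in $V\cap B(T\theta,R_0+3\kappa)$. By Theorem~\ref{window}, at least $e^{a'T}$ elements $\varphi\in\Sigma$ have $H(\varphi)\in B(x,R_0)$. Losing a factor independent of $T$ and $w$, we extract a $\theta$-separated packet $A(w)$ with $\#A(w)\ge e^{aT}$. By (\ref{add}), the children of $w$ again satisfy (\ref{steer}). By (\ref{track}) and (\ref{steer}), $d(\sigma_\xi(nT),w_no)$ is bounded along every branch. So all endpoints lie in $L_\Gamma^{bd}$, and Lemma~\ref{tree} finishes the proof. \qed

For self-joinings of convex cocompact groups with $r\le3$, the bound below was proved in \cite{KMO} for the larger set of $\xi$ whose ray accumulates in $\Gamma\backslash X$. That paper asks whether it holds for all $r$.

\begin{cor}\label{kmo}
Let all $X_i$ be real hyperbolic spaces and let $\theta\in\ri\ell_\Gamma$. For the Riemannian metric on the product of spheres $\rand_\theta$, the set $L_\Gamma^{bd}\cap\rand_\theta$ has Hausdorff dimension at least $\delta_\theta(\Gamma)/\max_i\theta_i$.
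\end{cor}
\prf Two hyperbolic rays making an angle at most $\rho$ stay within $\frac12$ of each other up to time $-\log\rho$. So, with $b=r$, a set of diameter $\rho<1$ lies in a ball of radius $\rho^{1/\max_i\theta_i}$ in the above sense. \qed

\section{Prescribing the exponent of growth}\label{secreal}

Let $\Psi$ be admissible, $\cC:=\{\Psi\ge0\}$, and $K:=\{z\in\ri\cC:\Psi(z)>1\}$. Fix a countable dense set $K_0\subset K$, and a sequence $(z_k)_{k\ge1}$ in $K_0$ which visits each of its points infinitely often.

\begin{lem}\label{crit}
Let $\Gamma\subseteq\prod_i\is(X_i)$ satisfy $H(\Gamma)\subset\cC$ and $\sum_\gamma e^{-\Psi(H(\gamma))}<\infty$. Then $\Gamma$ is discrete and $\Psi_\Gamma\le\Psi$. If moreover $\Psi_\Gamma\ge1$ on $K_0$, then $\Psi_\Gamma=\Psi$.
\end{lem}
\prf Since $\Psi(v)\le C\|v\|$ for some $C$, the group is discrete and $\delta(\Gamma)<\infty$. If $a>\Psi(v)$, then $\Psi<a$ on some $B(v,\eps)\cap\RR^r_{\ge0}$. Hence $N(tv,\eps t)=O(e^{at})$, and $\Psi_\Gamma\le\Psi$.

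Under the last hypothesis, semi-continuity gives $\Psi_\Gamma\ge1$ on $\overline K$. This set contains $v/\Psi(v)$ for each $v\in\ri\cC$, so $\Psi_\Gamma\ge\Psi$ on $\ri\cC$. For $v\in\cC$ and $u\in\ri\cC$ we conclude that $\Psi_\Gamma(v)\ge\limsup_{\eps\searrow0}\Psi(v+\eps u)\ge\Psi(v)$. \qed

All the growth will come from one parabolic isometry. The idea of shaping a cusp so that its Poincar\'e series converges at the critical exponent, and then forming a free product which keeps this exponent, is due to Dal'bo, Otal and Peign\'e \cite{DOP}. Since $\cC$ may have empty interior, we must prescribe distances exactly. We do so by Abel inversion, as in the classical travel time problem of Herglotz and Wiechert.

\begin{lem}\label{abel}
Let $f:[0,\infty)\to[0,\infty)$ be smooth and unbounded, with $f(0)=0$, $f'>0$, $f''<0$, $f'''\ge0$ and $f'(x)\to0$ as $x\to\infty$. Then there is a metric $dt^2+\phi(t)^2dx^2$ on $Y=[0,\infty)\times\RR$ which makes $Y$ a locally compact Hadamard space, and for which $d((0,0),(0,x))=f(|x|)$.
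\end{lem}
\prf Put $u_0:=1/f'(0)$. Define $J(q)$ by $f'(J(q))=1/q$ for $q\ge u_0$, and by $J(q)=0$ for $0<q\le u_0$. Since $f'$ is convex and decreasing, $p\mapsto J(1/p)$ is convex. Hence $G(q):=qJ(q)$ is convex. Its derivative is continuous except at $u_0$. Consequently
$$w(u):=\frac1\pi\int_0^1\frac{s\,G'(us)}{\sqrt{1-s^2}}\,ds=\frac1{\pi u}\int_0^u\frac{y\,G'(y)}{\sqrt{u^2-y^2}}\,dy$$
is continuous and non-decreasing, zero up to $u_0$, and positive afterwards. Fubini's theorem and the identity $\int_y^q\frac{du}{u\sqrt{(u^2-y^2)(q^2-u^2)}}=\frac\pi{2yq}$ give
\begin{equation}\label{inv}
2\int_{u_0}^q\frac{w(u)\,du}{\sqrt{q^2-u^2}}=\frac{G(q)}q=J(q).
\end{equation}
For $u,q\ge u_0$ put
$$t(u):=\int_{u_0}^u\frac{w(y)}{y^2}\,dy,\qquad \tau(q):=2\int_{u_0}^q\sqrt{1-u^2/q^2}\ t'(u)\,du .$$
From (\ref{inv}) and $\int_u^q\frac{dy}{y^2\sqrt{y^2-u^2}}=u^{-2}\sqrt{1-u^2/q^2}$ we get $\tau(q)=\int_{u_0}^qJ(y)y^{-2}dy$. Comparing derivatives and the values at $u_0$, we find
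\begin{equation}\label{leg}
\tau(q)=f(J(q))-J(q)/q=\max_{x\ge0}\big(f(x)-x/q\big).
\end{equation}
As $f$ is unbounded and $2t(q)\ge\tau(q)$, the map $t$ is a homeomorphism onto $[0,\infty)$. Define $\phi(t(u)):=1/u$. This function is positive and continuous. It is convex, because its derivative $-1/w(u)$ is non-decreasing. A warped product of locally compact Hadamard spaces with a positive, continuous, convex warping function is a Hadamard space (\cite{AB1}, \cite{AB2}). So $Y$ is a locally compact Hadamard space.

Consider a curve from $(0,0)$ to $(0,x)$, $x>0$, and let $q$ be the maximum of $u$ along it. By the Cauchy--Schwarz inequality,
$$\sqrt{dt^2+dx^2/u^2}\ \ge\ |dx|/q+\sqrt{1-u^2/q^2}\,|dt| .$$
So its length is at least $x/q+\tau(q)\ge f(x)$. Now take $q=1/f'(x)$, and the curve along which $u$ rises from $u_0$ to $q$ and returns, with $dx=w(u)(q^2-u^2)^{-1/2}|du|$. It ends at $(0,x)$ by (\ref{inv}). For this curve the displayed inequality is an equality, so its length is $f(x)$ by (\ref{leg}). \qed

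\begin{lem}\label{curve}
There is a map $F=(f_1,\dots,f_r):[0,\infty)\to\cC$ such that
\begin{enumerate}
\item[(a)] each $f_i$ satisfies the hypotheses of Lemma~\ref{abel};
\item[(b)] $Z:=\sum_{n\in\ZZ}e^{-\Psi(F(|n|))}<\infty$;
\item[(c)] for each $z\in K_0$ there is a sequence of integers $m\to\infty$ along which $F(x)=mz+o(m)$, uniformly for $e^m\le x<e^{m+1}$.
\end{enumerate}
\end{lem}
\prf Choose positive integers $j_k$ with $j_k\ge\|z_k\|^2$, $\Psi(z_k)\ge1+2/j_k$ and $j_{k+1}>j_k^2$. Put $v_j:=z_k$ for $j_k\le j<j_{k+1}$. Then $\|v_j\|\le\sqrt j$ and $\Psi(v_j)\ge1+2/j$. Define
$$F(x):=\sum_{j\ge j_1}c_j(x)\,v_j,\qquad c_j(x):=1-\exp(-xe^{-j}).$$
The coordinates of each $v_j$ are positive, and $z_1$ occurs infinitely often. So each $f_i$ is unbounded, and termwise differentiation gives the rest of (a).

Let $e^m\le x<e^{m+1}$. Then $0\le1-c_j(x)\le e^{j-m}$ for $j\le m$, and $0\le c_j(x)\le e^{m+1-j}$ for $j>m$. By superadditivity,
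$$\Psi(F(x))\ge\sum_{j_1\le j\le m}c_j(x)(1+2/j)\ge m+2\log m-O(1).$$
This proves (b). The same bounds give $F(x)=\sum_{j_1\le j\le m}v_j+O(\sqrt m)$. If $z_k=z$ and $m=j_{k+1}-1\ge j_k^2$, the last sum is $mz+O(j_k^{3/2})$. This proves (c). \qed

The following theorem, together with Theorem~\ref{necessary}, gives Theorem~A.

\begin{thr}\label{realize}
The free group $\langle g,h\rangle$ acts properly discontinuously on two-dimensional locally compact Hadamard spaces $X_1,\dots,X_r$ in such a way that the diagonal group $\Gamma$ is of general type and $\Psi_\Gamma=\Psi$.
\end{thr}
\prf Take $F$ and $Z$ from Lemma~\ref{curve}, and $y\in\ri\cC$ with $2Ze^{-\Psi(y)}<1$. Let $Y_i$ be the space of Lemma~\ref{abel} for $f_i$. Divide it by the translation $x\mapsto x+1$, and attach a circle of length $y_i$ at the image of $(0,0)$. The fundamental group is freely generated by the boundary loop $g$ and the attached circle $h$.

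The universal cover $X_i$ consists of copies of $Y_i$, joined in the pattern of a tree by segments of length $y_i$. It is a locally compact Hadamard space \cite[II.11]{BH}. The axes of $h$ and $ghg^{-1}$ consist of such segments and have four distinct endpoints. So these elements are independent and of rank one.

Let $o_i$ be a lift of the attaching point. Each $\gamma$ has a unique expression $g^{n_0}h^{e_1}g^{n_1}\cdots h^{e_k}g^{n_k}$ with $e_j=\pm1$, where $n_j\ne0$ if $e_j=-e_{j+1}$. The geodesic from $o_i$ to $\gamma o_i$ must cross the corresponding $k$ segments in order. Hence
$$H(\gamma)=ky+\sum_{j=0}^kF(|n_j|)\in\cC .$$
By superadditivity, $\sum_\gamma e^{-\Psi(H(\gamma))}\le\sum_{k\ge0}Z^{k+1}(2e^{-\Psi(y)})^k<\infty$. There are at least $e^m$ elements $g^n$ with $e^m\le n<e^{m+1}$. So Lemma~\ref{curve}~(c) and (\ref{formula}) give $\Psi_\Gamma\ge1$ on $K_0$. Now apply Lemma~\ref{crit}. \qed

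\noindent{\sc Example.} On the disc $x^2+(y-1)^2\le1$, consider the function $2-x^2/y$, with the value $2$ at the origin. It is non-negative, concave and upper semi-continuous, but along the boundary circle it tends to $0$ at the origin. Place an affine copy of the disc in $\{v\in\RR^3_{>0}:\sum v_i=1\}$, extend homogeneously, and assign $-\infty$ outside the resulting cone. This gives an admissible function which is discontinuous on its cone. Small multiples of it also satisfy the hypotheses of Theorem~\ref{half} below.

\section{Products of hyperbolic planes}\label{sechyp}

We use the upper half-plane with base point $o_i=\sqrt{-1}$, and keep the notation $\cC$, $K_0$, $z_k$.

\begin{thr}\label{half}
Let $\Psi$ be admissible with $\Psi(v)\le\frac12\min_iv_i$, and suppose that $\cC$ has non-empty interior. Then $\Psi=\Psi_\Gamma$ for a Zariski dense subgroup $\Gamma\subset\PSL^r$ whose projections are faithful and discrete.
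\end{thr}
\prf All coordinates $z_{k,i}$ of $z_k$ exceed $2$. Choose $\beta_k<\frac12$ such that $\lambda_{k,i}:=2^{-\beta_kz_{k,i}}<\frac12$ for all $i$, and choose $1<a_k<\Psi(z_k)$. We will take large integers $m_k\ge k$. Constants written $O_k(1)$ may depend on $k$, $z_k$ and $\beta_k$, but on none of the integers $m_1,m_2,\dots$

The generators are indexed by the pairs $s=(k,\omega)$ with $\omega\in\{0,1\}^{m_k}$; we call $k$ the {\sl block} of $s$. Put
$$x_{s,i}:=4^{-k}\Big(1+\sum_{j=1}^{m_k}\omega_j\lambda_{k,i}^j\Big),\quad\rho_{s,i}:=2^{-m_kz_{k,i}/2},\quad g_{s,i}(\zeta):=x_{s,i}-\frac{\rho_{s,i}^2}{\zeta-x_{s,i}} .$$
The involution $g_{s,i}\in\PSL$ maps the exterior of the disc $D_{s,i}=\{|\zeta-x_{s,i}|\le\rho_{s,i}\}$ into this disc. Let $\Gamma$ be generated by the elements $g_s=(g_{s,i})_i$.

For $s\ne s'$ in the same block, let $j(s,s')$ be the length of the common initial part of their binary words. For different blocks put $j(s,s'):=0$. If $k$ is the block of $s$, then
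\begin{equation}\label{cantor}
\log|x_{s,i}-x_{s',i}|=j(s,s')\log\lambda_{k,i}+O_k(1).
\end{equation}
Within a block this holds because $\lambda_{k,i}<\frac12$. For different blocks, the distance lies between $4^{-k}/2$ and $1$. Since $\beta_k<\frac12$, for large $m_k$ we have $\rho_{s,i}\le\frac14|x_{s,i}-x_{s',i}|$ for all $s'\ne s$. The discs in each factor are then disjoint and miss $o_i$. So each projection is a faithful image of the free product of the groups $\langle g_s\rangle$.

Let $\gamma=g_{s_1}\cdots g_{s_n}$ with $s_l\ne s_{l+1}$. Put $j_l:=j(s_l,s_{l+1})$ for $l<n$, and $j_n:=0$. With $\zeta_{l,i}:=g_{s_{l+1}}\cdots g_{s_n}o_i$, the chain rule gives
$$\mathrm{Im}(\gamma o_i)=\prod_{l=1}^n\frac{\rho_{s_l,i}^2}{|\zeta_{l,i}-x_{s_l,i}|^2}.$$
For $l<n$ we have $\zeta_{l,i}\in D_{s_{l+1},i}$, so $|\zeta_{l,i}-x_{s_l,i}|/|x_{s_{l+1},i}-x_{s_l,i}|\in[\frac34,\frac54]$. For $l=n$ we have $1\le|\zeta_{n,i}-x_{s_n,i}|\le2$. Also $H_i(\gamma)=-\log\mathrm{Im}(\gamma o_i)+O(1)$, because $|\gamma o_i|\le1$. Using (\ref{cantor}), we can therefore write
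$$H(\gamma)=\sum_{l=1}^nu_l,\qquad u_l=(m_k-2\beta_kj_l)(\log2)\,z_k+O_k(1),$$
where $k$ is the block of $s_l$. Now $m_k-2\beta_kj_l\ge(1-2\beta_k)m_k$, and $\Psi$ is continuous at the interior point $z_k$ of $\cC$. For large $m_k$ we thus have $u_l\in\cC$ and
$$e^{-\Psi(u_l)}\le P_k(j_l),\qquad P_k(j):=2^{-a_k(m_k-2\beta_kj)}.$$

Given the following letter, or given that there is none, at most $2^{m_k-j}$ choices of $s_l$ in block $k$ have $j_l=j$. The exponent $m_k-j-a_k(m_k-2\beta_kj)$ is affine in $j$. It equals $-(a_k-1)m_k$ at $j=0$, and $-a_k(1-2\beta_k)m_k$ at $j=m_k$. So for large $m_k$
$$\sum_{j=0}^{m_k-1}2^{m_k-j}P_k(j)\le2^{-k-1}.$$
Use superadditivity and sum successively over $s_1,s_2,\dots,s_n$. This shows that the words of length $n$ contribute at most $2^{-n}$ to $\sum_\gamma e^{-\Psi(H(\gamma))}$, so the series converges. Since $\Psi(H(\gamma))\le H_i(\gamma)/2$, each projection is discrete. It is non-elementary, so $\Gamma$ is of general type.

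The $2^{m_k}$ generators in block $k$ satisfy $H(g_s)=m_k(\log2)z_k+O(1)$. Hence $\Psi_\Gamma\ge1$ on $K_0$, and $\Psi_\Gamma=\Psi$ by Lemma~\ref{crit}.

If $\Gamma$ were not Zariski dense, then by Goursat's lemma two of its projections would be conjugate under $\mathrm{PGL}_2(\RR)$. This would put $L(\Gamma)$, and hence $\ell_\Gamma=\cC$, in a hyperplane. \qed

Above the threshold there is an obstruction. A long typical geodesic then has a definite number of transverse self-crossings per unit of length. Resolving them shortens it substantially in the first factor, while a trace identity limits the loss in the second. Write $l(A)$ for the translation length of $A\in\PSL$, which is zero unless $A$ is hyperbolic.

\begin{prp}\label{rigid}
For every $\delta_0>\frac12$ there is $\lambda_0$ with the following property. Let $G\subset\PSL$ be finitely generated, torsion free and discrete, with $\delta(G)\ge\delta_0$. If a homomorphism $\rho:G\to\PSL$ and $\lambda>0$ satisfy
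$$\lambda\,l(g)\le l(\rho(g))\le(\lambda+1)\,l(g)\qquad\text{for all }g\in G,$$
then $\lambda\le\lambda_0$.
\end{prp}
\prf Put $\delta:=\delta(G)\le1$ and $M:=G\backslash\HH^2$. We use the following classical facts (\cite{P}, \cite{S2}, \cite{Bab}). The $\delta$-dimensional Patterson density $(\mu_x)$ of $G$ has no atoms. With $(\xi\eta)$ denoting the geodesic from $\xi$ to $\eta$, the measure
$$\cosh^{2\delta}\big(d(x,(\xi\eta))\big)\,d\mu_x(\xi)\,d\mu_x(\eta)$$
is independent of $x$. Its product with arc length induces a finite measure $m$ on $T^1M$, which is mixing for the geodesic flow. We normalize $m$ to have mass one.

\medskip\noindent{\sl Step 1: crossings have definite probability.} A triple $(x,\xi,\eta)$ with $\xi\ne\eta$ is determined by the unit vector $v$ tangent to $(\xi\eta)$ at the projection of $x$, together with the signed distance $u$ from $x$ to $(\xi\eta)$. The area element is $\cosh u\,du$ times arc length along $(\xi\eta)$. So $d\mu_x(\xi)\,d\mu_x(\eta)\,dx$ descends to a multiple of
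$$\cosh^{1-2\delta}(u)\,du\,dm(v).$$
This measure is finite, since $\delta>\frac12$. We may therefore normalize
$$\|\mu_x\|^{-2}\,d\mu_x(\xi_1)\cdots d\mu_x(\xi_4)\,dx$$
to a probability measure on $G\backslash(\HH^2\times(\partial\HH^2)^4)$. For $j\ne k$, the vector $v_{jk}$ associated with $(x,\xi_j,\xi_k)$ has law $m$, and the associated distance has density proportional to $\cosh^{1-2\delta}$.

Hence there is $R=R(\delta_0)$ such that, with probability at least $\frac12$, all six lines $(\xi_j\xi_k)$ pass within $R$ of $x$. Exactly one of the three pairings of four distinct points gives crossing lines. By symmetry, with probability at least $\frac16$ we have in addition that $(\xi_1\xi_2)$ crosses $(\xi_3\xi_4)$. Modulo $\PSL$, these configurations form a compact set.

So there are $\tau>2$ and $\vartheta>0$, depending only on $\delta_0$, with the following property. Let $O\subset T^1M\times T^1M$ be the open set of pairs $(v,v')$ whose geodesics satisfy $\sigma_v(s)=\sigma_{v'}(s')$ for some $|s|,|s'|<\tau/2-1$, crossing there at an angle in $(\vartheta,\pi-\vartheta)$. Then the law $\nu$ of $(v_{12},v_{34})$ satisfies $\nu(O)\ge\frac16$. Both marginals of $\nu$ equal $m$.

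\medskip\noindent{\sl Step 2: a loop with many disjoint crossings.} Approximate $O$ from within by a compact set, and partition a large compact part of $T^1M$ into small Borel sets $P_1,\dots,P_J$. We can arrange that the products $P_a\times P_b$ contained in $O$ have total $\nu$-measure greater than $\frac17$.

The time-$\tau$ map of the flow is ergodic. Choose $v$ whose iterates $v_n$ visit each $P_a$ with frequency $m(P_a)$, and such that $v_{2N}\to v$ along a sequence $N\to\infty$. The frequencies in the range $N<n\le2N$ also tend to $m(P_a)$. Since the marginals of $\nu$ are $m$, for large $N$ we can assign to each product $P_a\times P_b\subset O$ a collection of $\lfloor0.9\,N\nu(P_a\times P_b)\rfloor$ pairs $1\le n\le N<n'\le2N$ with $v_n\in P_a$ and $v_{n'}\in P_b$, using no index twice. We keep $k:=\lfloor N/8\rfloor$ of these pairs.

Put $T:=2N\tau$, and close the segment $\sigma_v([\tau/2,T+\tau/2])$ by a shortest arc. The resulting loop $\gamma$ has length $T+o(1)$. It represents an element conjugate in $\PSL$ to $\mathrm{diag}(e^{T/2},e^{-T/2})(1+o(1))$, so $l(\gamma)=T+o(1)$. It has $k$ marked self-crossings with angles in $(\vartheta,\pi-\vartheta)$, and the $2k$ parameter intervals of radius $1$ around them are disjoint.

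\medskip\noindent{\sl Step 3: resolving the crossings.} For a finite family of loops, let $l$ and $l_\rho$ be the sums of the translation lengths of their classes in $G$ and under $\rho$, respectively. Let $W$ be the product of the numbers $|\tr\rho(\cdot)|$. None of these depends on orientations.

At a marked crossing, the four half-strands can be reconnected in two other ways. In some order, the three configurations contain the loops $\{\alpha,\beta\}$, $\{\alpha\beta\}$ and $\{\alpha\beta^{-1}\}$, and their other loops agree. By the identity $\tr A\,\tr B=\tr AB+\tr AB^{-1}$ in $\mathrm{SL}_2(\RR)$, one of the two reconnections retains at least half of $W$. Making such a choice at each marked crossing in turn, we obtain a family $\gamma'$ of at most $k+1$ loops with $W(\gamma)\le2^kW(\gamma')$.

We have $|\tr A|\le2e^{l(A)/2}$ for all $A$, and $|\tr A|\ge e^{l(A)/2}$ for hyperbolic $A$ such as $\rho(\gamma)$. Therefore
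$$l_\rho(\gamma)\le l_\rho(\gamma')+(4k+2)\log2\le l_\rho(\gamma')+3k+2 .$$
On the other hand, $\gamma'$ has $2k$ corners of angle at most $\pi-\vartheta$, whose legs of length $1$ do not overlap in the parametrization. Cutting one corner saves a length of at least $\eta=\eta(\vartheta)>0$. Hence $l(\gamma')\le T+1-2\eta k$ for large $N$. The hypothesis now gives
$$\lambda(T-1)\le(\lambda+1)(T+1-2\eta k)+3k+2 .$$
Divide by $k$ and let $N\to\infty$. As $T/k\to16\tau$, we obtain $2\eta(\lambda+1)\le16\tau+3$. \qed

\begin{thr}\label{sharp}
Let $r\ge2$ and $\chi>\frac12$. For $\lambda\ge1$, let $\Psi(v):=\chi v_1$ on the cone
$$\cC=\{v\in\RR^r_{\ge0}:\lambda v_1\le v_i\le(\lambda+1)v_1\text{ for }i\ge2\},$$
and $\Psi:=-\infty$ elsewhere. If $\lambda$ is large, no discrete subgroup $\Gamma$ of $\PSL^r$ has $\Psi_\Gamma=\Psi$.
\end{thr}
\prf Fix $\delta_0\in(\frac12,\chi)$, and suppose $\Psi_\Gamma=\Psi$. Then $\ell_\Gamma=\cC$, so $\|H\|\le C(H_1+1)$ on $\Gamma$ for some $C$. The first projection thus has finite kernel and discrete image $\Gamma_1$. By (\ref{formula}), $\delta(\Gamma_1)\ge\chi$.

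The critical exponent of a non-elementary Fuchsian group is the supremum of those of its finitely generated subgroups \cite{S1}. Using Selberg's lemma, we find a finitely generated torsion free subgroup of $\Gamma$ which projects isomorphically onto some $G\subseteq\Gamma_1$ with $\delta(G)\ge\delta_0$. The second projection defines a homomorphism $\rho:G\to\PSL$. Since $L(\Gamma)\subset\cC$, Proposition~\ref{rigid} gives $\lambda\le\lambda_0$. \qed

The function in Theorem~\ref{sharp} is admissible, is bounded by $\chi\min_iv_i$, and has a cone with non-empty interior. Theorems~\ref{half} and~\ref{sharp} therefore prove Theorem~D.

\begin{thebibliography}{99}\small
\bibitem{AB1} S.~Alexander, R.~Bishop, {\it Warped products of Hadamard spaces}, Manuscripta Math. 96 (1998).
\bibitem{AB2} S.~Alexander, R.~Bishop, {\it Curvature bounds for warped products of metric spaces}, Geom. Funct. Anal. 14 (2004).
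\bibitem{Bab} M.~Babillot, {\it On the mixing property for hyperbolic systems}, Israel J. Math. 129 (2002).
\bibitem{Ba} W.~Ballmann, {\it Lectures on spaces of nonpositive curvature}, Birkh\"auser, 1995.
\bibitem{Be} Y.~Benoist, {\it Propri\'et\'es asymptotiques des groupes lin\'eaires}, Geom. Funct. Anal. 7 (1997).
\bibitem{BJ} C.~Bishop, P.~Jones, {\it Hausdorff dimension and Kleinian groups}, Acta Math. 179 (1997).
\bibitem{BH} M.~Bridson, A.~Haefliger, {\it Metric spaces of non-positive curvature}, Springer, 1999.
\bibitem{CO} M.~Chow, H.~Oh, {\it Jordan and Cartan spectra in higher rank with applications to correlations}, arXiv:2308.16329.
\bibitem{CW} J.~Cui, R.~Wan, {\it A general construction of simultaneously hyperbolic elements}, arXiv:2505.09454.
\bibitem{DOP} F.~Dal'bo, J.-P.~Otal, M.~Peign\'e, {\it S\'eries de Poincar\'e des groupes g\'eom\'etriquement finis}, Israel J. Math. 118 (2000).
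\bibitem{KMO} D.~M.~Kim, Y.~Minsky, H.~Oh, {\it Hausdorff dimension of directional limit sets for self-joinings of hyperbolic manifolds}, arXiv:2302.11100.
\bibitem{KOZ} D.~M.~Kim, H.~Oh, A.~Zimmer, {\it Strict concavity of the growth indicator function for relatively Anosov groups}, arXiv:2607.13760.
\bibitem{Kn} G.~Knieper, {\it On the asymptotic geometry of nonpositively curved manifolds}, Geom. Funct. Anal. 7 (1997).
\bibitem{L1} G.~Link, {\it Asymptotic geometry in products of Hadamard spaces with rank one isometries}, Geom. Topol. 14 (2010).
\bibitem{L2} G.~Link, {\it Generalized Patterson-Sullivan measures for products of Hadamard spaces}, arXiv:1107.3755.
\bibitem{L3} G.~Link, {\it Asymptotic geometry in higher products of rank one Hadamard spaces}, arXiv:1308.5584.
\bibitem{N} B.~H.~Neumann, {\it Groups covered by permutable subsets}, J. London Math. Soc. 29 (1954).
\bibitem{P} S.~J.~Patterson, {\it The limit set of a Fuchsian group}, Acta Math. 136 (1976).
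\bibitem{Q} J.-F.~Quint, {\it Divergence exponentielle des sous-groupes discrets en rang sup\'erieur}, Comment. Math. Helv. 77 (2002).
\bibitem{RW} E.~Reyes, T.~Wang, {\it Regularity of Manhattan manifolds and exact dimensionality for relatively Anosov groups}, arXiv:2607.13730.
\bibitem{Sk} A.~Skenderi, {\it Asymptotically large free semigroups in Zariski dense discrete subgroups of Lie groups}, arXiv:2510.10863.
\bibitem{S1} D.~Sullivan, {\it The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. IH\'ES 50 (1979).
\bibitem{S2} D.~Sullivan, {\it Entropy, Hausdorff measures old and new, and limit sets of geometrically finite Kleinian groups}, Acta Math. 153 (1984).
\bibitem{WXY} R.~Wan, X.~Xu, W.~Yang, {\it Marked length spectrum rigidity in groups with contracting elements}, arXiv:2402.10165.
\bibitem{Y} W.~Yang, {\it Statistically convex-cocompact actions of groups with contracting elements}, arXiv:1612.03648.
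\end{thebibliography}

\end{document}
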